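\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\prs}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[The $A_2$ double Dirichlet series]{An elementary evaluation of the
Weyl group multiple Dirichlet series of type $A_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Weyl group multiple Dirichlet series of type $A_2$ over $\F_q(t)$ is a
series in two variables formed from Gauss sums of order $n$. We give a short
proof of its meromorphic continuation and functional equations for all
$n\geq2$. One step of the Euclidean algorithm yields a recurrence for the
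coefficients. This recurrence and the symmetry in the two variables allow us
to sum the series. Eisenstein series, Kubota's functional equation and
Bochner's tube theorem are not needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

To a root system and an integer $n$, Brubaker, Bump, Chinta, Friedberg and
Hoffstein \cite{wmd1} attached a Dirichlet series in several variables. Its
coefficients are made of Gauss sums of order $n$, and its functional equations
form a copy of the Weyl group. For the root system $A_2$ and general $n$, the
analytic properties of this series have been obtained
\begin{enumerate}
\item by expressing it through Kubota's one-variable series, either directly
\cite{wmd1,wmd2} or by means of a Weyl group action on its local factors
\cite{cg,cg2}, and
\item by identifying it with a Whittaker coefficient of a metaplectic
Eisenstein series on $GL_3$ \cite{wmd3}.
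\end{enumerate}
Both routes rest on Eisenstein series, since these supply the functional
equation of Kubota's series \cite{kub,hoff,pat}. That functional equation is
also an input to the more recent treatments over function fields
\cite{fri,sw,pw}. In this paper we prove the main theorem of Chinta and
Gunnells \cite{cg} without it. The deepest fact we quote is the power
reciprocity law for polynomials.

The setting is that of \cite{cg}. Fix $n\geq2$ and a finite field $\F$ with
$q\equiv1\bmod 4n$ elements. Put $\OO=\F[t]$ and $|c|=q^{\deg c}$. The letters
$c,d,m$, with or without subscripts, always denote monic polynomials, and $\p$
denotes a monic prime. We regard the $n^{th}$ power residue symbol as complex
valued through a fixed embedding $\epsilon$ of the $n^{th}$ roots of unity of
$\F$ in $\C^\times$. For $u\in\F^\times$ let $\chi(u)=\epsilon(u^{(q-1)/n})$.
Then $\chi$ has order $n$ and $\chi(-1)=1$, and for coprime $c,d$ we have
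\cite[Chapter 3]{rosen}
\begin{equation}\label{eq:recip}
\prs{u}{c}=\chi(u)^{\deg c},\qquad \prs{c}{d}=\prs{d}{c}.
\end{equation}

Let $e$ be a continuous additive character of $\F((t^{-1}))$ for which
$\{f\in\F(t):e(f\OO)=1\}=\OO$. Concretely, $e(f)=\psi(\res f)$, where $\res f$
is the coefficient of $t^{-1}$ and $\psi$ is a nontrivial additive character
of $\F$.\footnote{Fix a nontrivial additive character $\psi_0$ of $\F$. A
continuous character trivial on $\OO$ depends only on the coefficients of
finitely many negative powers of $t$, so it is $f\mapsto\psi_0(\res(Pf))$ for
some $P\in\OO$. It is trivial on $f\OO$ exactly when $Pf\in\OO$. The condition
on $e$ therefore says that $P\in\F^\times$.} The Gauss sums are
\[
g(m,c)=\sum_{\xi\in(\OO/c)^\times}\prs{\xi}{c}\,e\Bigl(\frac{m\xi}{c}\Bigr),
\qquad g(m,1)=1.
\]
Define $H$ on powers of a prime by
\begin{multline}\label{eq:Hp}
\sum_{k,l\geq0}H(\p^k,\p^l)X^kY^l=1+g(1,\p)(X+Y)\\
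+g(1,\p)g(\p,\p^2)(X^2Y+XY^2)+g(1,\p)^2g(\p,\p^2)X^2Y^2,
\end{multline}
and extend it by requiring, for $(c_1c_2,d_1d_2)=1$, that
\begin{multline}\label{eq:Htm}
H(c_1d_1,c_2d_2)=H(c_1,c_2)H(d_1,d_2)\\
\times\prs{c_1}{d_1}\prs{d_1}{c_1}\prs{c_2}{d_2}\prs{d_2}{c_2}
\prs{c_1}{d_2}^{-1}\prs{d_1}{c_2}^{-1}.
\end{multline}
Throughout we write $x=q^{1-s_1}$ and $y=q^{1-s_2}$. The double Dirichlet
series is
\begin{equation}\label{eq:Z}
Z(s_1,s_2)=\frac{1}{(1-x^n)(1-y^n)(1-x^ny^n)}
\sum_{c_1,c_2}\frac{H(c_1,c_2)}{|c_1|^{s_1}|c_2|^{s_2}}.
\end{equation}
Restricting the sum to $\deg c_1\equiv i$ and $\deg c_2\equiv j\bmod n$
defines $Z(s_1,s_2;i,j)$.

\begin{theorem}\label{thm:main}
The series $Z(s_1,s_2)$ is absolutely convergent for $\re s_1,\re s_2>2$ and
extends meromorphically to $\C^2$. It has a functional equation under each of
\[
\sigma_1\colon(s_1,s_2)\mapsto(2-s_1,s_1+s_2-1),\quad
\sigma_2\colon(s_1,s_2)\mapsto(s_1+s_2-1,2-s_2),
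\]
and the group generated by these two maps is isomorphic to $S_3$.
\end{theorem}

Theorem \ref{thm:final} gives the poles and the exact functional equations,
and so recovers the precise form \cite[Theorem 4.1]{cg} of this result. We
deduce both from a formula for $Z$ as a rational function. The formula is due
to Chinta \cite{chinta}, following work of Hoffstein and Rosen \cite{hr} and
of Fisher and Friedberg \cite{ff} for $n=2$. Chinta derives it from the
functional equations. Likewise, Friedlander \cite{fri} and Popa and Walsh
\cite{pw} treat general root systems by turning functional equations into
relations among coefficients. We argue in the opposite direction, proving a
relation among the coefficients first.

Two further debts should be recorded. Recurrences for the coefficients of
Kubota's series, including the degree bound in \eqref{eq:top}, are known from
the automorphic theory of Hoffstein \cite{hoff} and Patterson \cite{pat}. We
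prove the one we need directly, combining the classical relation between
consecutive convergents of a continued fraction with the use of reciprocity
that underlies Kubota's symbol \cite{kub}. Also, Lemma \ref{lem:factor}, which
we prove in full, is a form of the reduction of the $A_2$ series to Kubota's
series in \cite{wmd1}. Unlike the methods listed above, ours is tied to the
rational function field.

The paper is arranged as follows. Section \ref{sec:rat} writes down a rational
function $h$ and checks its functional equation. Section \ref{sec:kubota}
proves the recurrence for Gauss sums and carries it over to $H$. In Section
\ref{sec:double} we solve the recurrence and find that $Z=h$.

\section{An invariant rational function}\label{sec:rat}

For $v\in\Z$ put
\[
\rho_v=\sum_{u\in\F^\times}\chi(u)^v,\qquad
\tau_v=\sum_{u\in\F^\times}\chi(u)^v\psi(u),\qquad
\gamma_v=\tau_v-\rho_v.
\]
These depend only on $v\bmod n$. If $n\mid v$, then $\rho_v=q-1$, $\tau_v=-1$
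and $\gamma_v=-q$. Otherwise $\rho_v=0$, $\gamma_v=\tau_v$ and
$\tau_v\tau_{-v}=q$. Define
\begin{equation}\label{eq:h}
h(x,y)=\frac{N(x,y)}{(1-qx^n)(1-qy^n)(1-qx^ny^n)},
\end{equation}
where
\[
N(x,y)=1+\gamma_1(x+y)+\gamma_1\gamma_2(x^2y+xy^2)+\gamma_1^2\gamma_2x^2y^2 .
\]
We also need the two functions
\begin{equation}\label{eq:Dl}
D_l(x)=\frac{1+\gamma_{l+1}x^{l+1}}{1-qx^n},\qquad l=0,1.
\end{equation}
The denominators here are polynomials in $x^n$ and $y^n$. Let $h(x,y;i,j)$ be
the component of $h$ obtained by keeping the terms $x^ky^l$ of the numerator
with $(k,l)\equiv(i,j)\bmod n$, and define $D_l(x;i)$ in the same way. Making
this selection in the Taylor series gives the same result.

Call a family of meromorphic functions $T_{ij}(s)$, with $i,j\in\Z/n\Z$,
\emph{admissible} if $T_{ij}$ depends only on $2i-j$ and
\begin{equation}\label{eq:adm}
D_l(x)=x^l\sum_{i\bmod n}T_{il}(s_1)\,D_l(1/x;i),\qquad l=0,1.
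\end{equation}
We will see in Section \ref{sec:kubota} that the family used in \cite{cg} is
admissible. To be independent of the theory that produces it, we verify an
explicit formula.

\begin{lemma}\label{lem:T}
An admissible family is given by
\[
T_{ij}(s_1)=\frac{(1-q)x^{1-v}+\tau_v\,x(1-x^{-n})}{1-qx^n},
\]
where $v\equiv j+1-2i\bmod n$ and $0\leq v<n$.
\end{lemma}

\begin{proof}
Put $v=l+1$. If $v<n$, only $i=0$ and $i=v$ contribute to \eqref{eq:adm}, and
$l+1-2i$ reduces to $v$ and $n-v$ respectively. The right side of
\eqref{eq:adm}, multiplied by $(1-qx^n)(1-qx^{-n})$, is then
\begin{multline*}
(1-q)+\tau_vx^v(1-x^{-n})+(1-q)\tau_vx^{v-n}+q(1-x^{-n})\\
=(1+\tau_vx^v)(1-qx^{-n}),
\end{multline*}
as required. Otherwise $v=n=2$, and then $D_1=1$ and $T_{01}=x^{-1}$.
\end{proof}

\begin{lemma}\label{lem:feh}
For every admissible family and every $j$,
\[
\sum_{i\bmod n}h(x,y;i,j)=\sum_{i\bmod n}T_{ij}(s_1)\,h(1/x,xy;i,j).
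\]
\end{lemma}

\begin{proof}
Let $\Delta=(1-qy^n)(1-qx^ny^n)$. Since
\[
N=(1+\gamma_1\gamma_2xy^2)(1+\gamma_1x)+\gamma_1y(1+\gamma_2x^2),
\]
the function $h$ is a linear combination of functions
$x^ky^{2k+l}D_l(x)/\Delta$ with $l\in\{0,1\}$, and we may treat each
separately. Its $(i,j)$ component is $x^ky^{2k+l}D_l(x;i-k)/\Delta$ if
$j\equiv2k+l$, and is zero otherwise. The substitution
$(x,y)\mapsto(1/x,xy)$ fixes $\Delta$ and multiplies $x^ky^{2k+l}$ by $x^l$.
As $T_{i,2k+l}=T_{i-k,l}$, the desired identity is \eqref{eq:adm}.
\end{proof}

\section{The coefficients of Kubota's Dirichlet series}\label{sec:kubota}

Let $l\geq0$. We say that a sequence $(G_k)_{k\geq0}$ has \emph{type $l$} if
\begin{equation}\label{eq:rec}
G_k=\sum_{0\leq r<k}w(k,r,l)\,G_r\qquad\text{for all }k\geq\max(l,1),
\end{equation}
where
\[
w(k,r,l)=\begin{cases}
\rho_{k-r}&\text{if }k+r>l+1,\\
\tau_{k-r}&\text{if }k+r=l+1,\\
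0&\text{if }k+r<l+1.
\end{cases}
\]
The sequences of type $l$ form a vector space.

\begin{prp}\label{prop:g}
If $\deg m=l$, then $G_k(m)=q^{-k}\sum_{\deg c=k}g(m,c)$ is a sequence of
type $l$.
\end{prp}

\begin{proof}
Let $\deg c=k\geq\max(l,1)$. The inverse of a unit $\xi$ modulo $c$ has a
unique representative of degree $r<k$. Write it as $u^{-1}d$ with
$u\in\F^\times$ and $d$ monic. This is a bijection from the units $\xi$ to the
pairs $(u,d)$ with $\deg d<k$ and $(c,d)=1$. Define $\eta\in\OO$ by
$\xi d-\eta c=u$. Reducing this equation modulo $c$ and modulo $d$ gives
\[
\prs{\xi}{c}\prs{d}{c}=\chi(u)^k,\qquad
\prs{\eta}{d}\prs{c}{d}=\chi(-u)^r=\chi(u)^r.
\]
By \eqref{eq:recip} we therefore have
\[
\prs{\xi}{c}=\chi(u)^{k-r}\prs{\eta}{d},\qquad\text{and also}\qquad
\frac{\xi}{c}=\frac{\eta}{d}+\frac{u}{cd}.
\]
Substitute these in the Gauss sum and move the sum over $c$ inside:
\[
q^kG_k(m)=\sum_{r<k}\ \sum_{\deg d=r}\ \sum_{u\in\F^\times}\chi(u)^{k-r}
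\sum_{\substack{\deg c=k\\(c,d)=1}}
\prs{\eta}{d}e\Bigl(\frac{m\eta}{d}\Bigr)e\Bigl(\frac{um}{cd}\Bigr).
\]

The Laurent series $um/(cd)$ has leading term $ut^{l-k-r}$. Hence the last
factor is $1$ if $k+r>l+1$, and is $\psi(u)$ if $k+r=l+1$. As $c$ varies,
$\eta\equiv-uc^{-1}$ meets each unit modulo $d$ exactly $q^{k-r}$ times. In
these two cases the innermost sum is thus $q^{k-r}g(m,d)$ times $1$ or
$\psi(u)$, and the contribution of $r$ is $q^kw(k,r,l)G_r(m)$.

Since $k\geq l$, the only other case is $k=l\geq1$, $r=0$, $d=1$. The
innermost sum is then $\sum_c\psi(u\res(m/c))$. It vanishes, because
$\res(m/c)$ is the difference between the coefficients of $t^{l-1}$ in $m$ and
in $c$, and so takes every value in $\F$ equally often.
\end{proof}

To express the recurrence through generating functions, put
\[
R(x)=1-\sum_{v\geq1}\rho_vx^v=\frac{1-qx^n}{1-x^n}.
\]
Let $(G_k)$ have type $l$, and write $R(x)\sum G_kx^k=\sum B_kx^k$. Then
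$B_0=G_0$, and $B_k=\sum_{r<k}(w(k,r,l)-\rho_{k-r})G_r$ for $k\geq\max(l,1)$.
Only the terms with $k+r\leq l+1$ survive, so
\begin{equation}\label{eq:top}
\begin{aligned}
B_k&=0&&(k>l+1),\\
B_{l+1}&=\gamma_{l+1}G_0,\\
B_l&=\gamma_{l-1}G_1-\rho_lG_0&&(l\geq2).
\end{aligned}
\end{equation}
When $l=1$ we get $B_1=-\rho_1G_0=0$. Consequently
\begin{equation}\label{eq:small}
\sum_kG_kx^k=G_0\,\frac{1+\gamma_{l+1}x^{l+1}}{R(x)}\qquad(l=0,1).
\end{equation}

In particular, Kubota's series
$D(s,m)=(1-q^{n-ns})^{-1}\sum_cg(m,c)|c|^{-s}$ satisfies $D(s_1,t^l)=D_l(x)$
for $l=0,1$. The functions $T_{ij}$ of \cite{cg}, which depend only on $2i-j$,
are introduced there as the coefficients in
\[
D(s,m)=|m|^{1-s}\sum_{i\bmod n}T_{i,\deg m}(s)D(2-s,m;i),
\]
where $D(s,m;i)$ is the subseries with $\deg c\equiv i\bmod n$. For $m=1$ and
$m=t$ this reads \eqref{eq:adm}. So what we prove for admissible families
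applies to the family of \cite{cg}.

We now pass from $g$ to $H$. By \eqref{eq:Hp} and \eqref{eq:Htm}, $H(c,m)=0$
unless $m$ is cubefree.

\begin{lemma}\label{lem:factor}
Let $m=m_1m_2^2$ with $m_1m_2$ squarefree. Then $H(c,m)=0$ unless $m_2\mid c$,
and for every $d$,
\[
H(m_2d,m)=H(m_2,m)\,g(m_1,d).
\]
\end{lemma}

\begin{proof}
The first assertion holds because $H(1,\p^2)=0$. For the second, let
$\alpha,\beta,\delta$ be the exponents of a prime $\p$ in $m_1,m_2,d$, and let
$\lambda=\alpha+2\beta$. Primed letters refer in the same way to a prime
$\p'$. With $\prod_{\p\neq\p'}$ taken over ordered pairs, we have
\begin{align*}
H(m_2d,m)&=\prod_\p H(\p^{\beta+\delta},\p^\lambda)
\prod_{\p\neq\p'}\prs{\p}{\p'}^{(\beta+\delta)(\beta'+\delta'-\lambda')
+\lambda\lambda'},\\
g(m_1,d)&=\prod_\p g(\p^\alpha,\p^\delta)
\prod_{\p\neq\p'}\prs{\p}{\p'}^{\delta(\delta'-\alpha')}.
\end{align*}
The first line comes from \eqref{eq:Htm}, and with $d=1$ it also gives
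$H(m_2,m)$. The second comes from \eqref{eq:recip} and the rules
\[
g(m,c_1c_2)=\prs{c_1}{c_2}\prs{c_2}{c_1}g(m,c_1)g(m,c_2),\quad
g(c_1m,c_2)=\prs{c_1}{c_2}^{-1}g(m,c_2).
\]
These hold for any $m$ and coprime $c_1,c_2$, by the substitutions
$\xi=\xi_1c_2+\xi_2c_1$ and $\xi\mapsto c_1^{-1}\xi$.

The exponent of $\bigl(\frac{\p}{\p'}\bigr)$ in $H(m_2d,m)$ exceeds that in
$H(m_2,m)g(m_1,d)$ by
\[
(\beta+\delta)(\beta'+\delta'-\lambda')-\beta(\beta'-\lambda')
-\delta(\delta'-\alpha')=\beta\delta'-\delta\beta'.
\]
This is antisymmetric in $\p,\p'$, so the residue symbols on the two sides
agree by \eqref{eq:recip}.

It remains to see that
$H(\p^{\beta+\delta},\p^\lambda)=H(\p^\beta,\p^\lambda)g(\p^\alpha,\p^\delta)$
for $(\alpha,\beta)=(0,0)$, $(1,0)$, $(0,1)$. This is read off from
\eqref{eq:Hp}, given two facts. First, $g(\p,\p)=0$, as it is the sum of a
nontrivial character. Second, $g(\p^\alpha,\p^\delta)=0$ for
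$\delta\geq\alpha+2$, as the shift $\xi\mapsto\xi+f\p^{\delta-\alpha-1}$
multiplies this sum by $e(f/\p)$ for any $f\in\OO$.
\end{proof}

\begin{theorem}\label{thm:H}
If $\deg m=l$, then $H_k(m)=q^{-k}\sum_{\deg c=k}H(c,m)$ is a sequence of
type $l$.
\end{theorem}

\begin{proof}
We may assume $m=m_1m_2^2$ as in Lemma \ref{lem:factor}. Put $\nu=\deg m_2$.
The lemma gives $H_k(m)=0$ for $k<\nu$, and
\[
H_k(m)=q^{-\nu}H(m_2,m)\,G_{k-\nu}(m_1)\qquad(k\geq\nu).
\]
By Proposition \ref{prop:g} the sequence $G_k(m_1)$ has type $l-2\nu$. Since
$l\geq2\nu$, the inequality $k\geq\max(l,1)$ implies
$k-\nu\geq\max(l-2\nu,1)$. Now \eqref{eq:rec} for $H_k(m)$ follows from
$w(k-\nu,r-\nu,l-2\nu)=w(k,r,l)$.
\end{proof}

\section{The double Dirichlet series}\label{sec:double}

The trivial bound $|g(m,c)|\leq|c|$ gives $|H(c_1,c_2)|\leq|c_1c_2|$. Hence
\eqref{eq:Z} converges absolutely for $\re s_1,\re s_2>2$. The sum over
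$c_1,c_2$ in \eqref{eq:Z} equals
\[
A(x,y)=\sum_{k,l\geq0}a(k,l)x^ky^l,\qquad
a(k,l)=q^{-k-l}\sum_{\substack{\deg c_1=k\\\deg c_2=l}}H(c_1,c_2).
\]
We have $a(0,0)=1$, and $a(k,l)=a(l,k)$ because $H$ is symmetric by
\eqref{eq:recip}--\eqref{eq:Htm}. By Theorem \ref{thm:H}, the sequence
$k\mapsto a(k,l)$ has type $l$. These three facts suffice to compute $A$.

\begin{prp}\label{prop:A}
We have $R(x)R(y)R(xy)A(x,y)=N(x,y)$.
\end{prp}

\begin{proof}
Apply \eqref{eq:small} with $l=0$, which gives $a(0,1)=a(1,0)=\gamma_1$, and
then with $l=1$. By symmetry the results can be written
\begin{equation}\label{eq:edge}
\sum_la(0,l)z^l=\frac{1+\gamma_1z}{R(z)},\qquad
\sum_la(1,l)z^l=\frac{\gamma_1(1+\gamma_2z^2)}{R(z)}.
\end{equation}
Let $R(x)A(x,y)=\sum b(k,l)x^ky^l$. By \eqref{eq:top}, $b(k,l)=0$ for $k>l+1$,
and
\[
b(l+1,l)=\gamma_{l+1}a(0,l),\qquad
b(l,l)=\gamma_{l-1}a(1,l)-\rho_l\,a(0,l).
\]
The last formula was obtained for $l\geq2$, but it holds for all $l\geq0$. For
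$l=0$ it says $1=\gamma_{-1}\gamma_1-(q-1)$, and for $l=1$ both sides vanish,
since $a(1,1)=\rho_1=0$.

Now $\gamma_v$ and $\rho_v$ have period $n$, while $1/R(z)$ is a power series
in $z^n$. Thus \eqref{eq:edge} gives
\begin{align*}
\sum_lb(l+1,l)z^l&=\frac{\gamma_1+\gamma_1\gamma_2z}{R(z)},\\
\sum_lb(l,l)z^l&=
\frac{\gamma_1(\gamma_{-1}+\gamma_1\gamma_2z^2)-(q-1)}{R(z)}
=\frac{1+\gamma_1^2\gamma_2z^2}{R(z)}.
\end{align*}
Taking $z=xy$, we see that $R(x)A(x,y)$ and $N(x,y)/R(xy)$ have the same
coefficient of $x^ky^l$ whenever $k\geq l$.

Multiplying $R(x)A(x,y)$ by $R(y)$ does not change these coefficients. Indeed,
it adds to $b(k,l)$ only multiples of $b(k,l-v)$ with $v\geq n\geq2$, and
these vanish when $k\geq l$. So $R(x)R(y)A(x,y)$ and $N(x,y)/R(xy)$ agree in
the range $k\geq l$. Both are symmetric in $x$ and $y$, so they are equal.
\end{proof}

By \eqref{eq:Z} and \eqref{eq:h}, the proposition says that
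$Z(s_1,s_2)=h(x,y)$. Hence also $Z(s_1,s_2;i,j)=h(x,y;i,j)$. This gives the
continuation and locates the poles.

The map $\sigma_1$ sends $(x,y)$ to $(1/x,xy)$, so its functional equation is
Lemma \ref{lem:feh} summed over $j$. The equation for $\sigma_2$ then follows
from $Z(s_1,s_2;i,j)=Z(s_2,s_1;j,i)$. Finally, write $s_1-1=z_1-z_2$ and
$s_2-1=z_2-z_3$ with $z_1+z_2+z_3=0$. In these coordinates $\sigma_1$ and
$\sigma_2$ are the transpositions $(1\,2)$ and $(2\,3)$, and so they generate
$S_3$.

We have proved Theorem \ref{thm:main} in the following precise form.

\begin{theorem}\label{thm:final}
We have $Z(s_1,s_2)=h(q^{1-s_1},q^{1-s_2})$. The functions $Z(s_1,s_2)$ and
$Z(s_1,s_2;i,j)$ are meromorphic on $\C^2$, and their poles lie on
\[
s_1=1+\tfrac1n,\qquad s_2=1+\tfrac1n,\qquad s_1+s_2=2+\tfrac1n,
\]
each equation being read modulo the period $2\pi\sqrt{-1}/(n\log q)$. For
every admissible family $T_{ij}$, in particular for that of Lemma \ref{lem:T}
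and that of \cite{cg},
\begin{align*}
Z(s_1,s_2)&=\sum_{i,j\bmod n}T_{ij}(s_1)\,Z(2-s_1,s_1+s_2-1;i,j)\\
&=\sum_{i,j\bmod n}T_{ji}(s_2)\,Z(s_1+s_2-1,2-s_2;i,j).
\end{align*}
\end{theorem}

\end{document}
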